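\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\WA}{\mathsf{WA}}
\newcommand{\TA}{\mathsf{TA}}
\newcommand{\FT}{\mathsf{FT}}
\newcommand{\PP}{\mathbb P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Converses to Ancona's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a transient, symmetric, finitely supported random walk on a group. Ancona proved that, if the group is hyperbolic, then the Green function is multiplicative along geodesics up to a constant and all points of the Martin boundary are minimal. We prove the converse, with no restriction on the constant.

We also remove the non-amenability assumption from a theorem of Gerasimov and Potyagailo, and find the exact thresholds below which their thick Ancona property controls the hyperbolicity constant. For bipartite Cayley graphs the threshold is $1/2$. Their conjecture, that multiplicativity alone implies hyperbolicity, is proved for amenable groups, geodesically combable Cayley graphs and $C'(1/8)$ presentations. In general it remains open.
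\end{abstract}
\maketitle

\section{Introduction}
\subsection{History and description of the results}
A probability measure $\mu$ on a group $G$ is \emph{admissible} if it is symmetric and its support $\mathcal S$ is finite and generates $G$. Throughout the paper $\mu$ is admissible and its random walk is transient. The weight of a path $(x_0,\dots,x_n)$ is $\prod_i\mu(x_{i-1}^{-1}x_i)$. Normalizing the weights of all paths from $x$ to $z$ gives a probability measure $\PP_{x,z}$. Following \cite{GP25}, consider the \emph{thick Ancona property}, where $\varepsilon\in(0,1)$ and $r\ge0$:

\smallskip
$\TA_{\varepsilon,r}$: \textsl{whenever $y$ is a vertex on a word geodesic from $x$ to $z$, the ball $B(y,r)$ is met by a $\PP_{x,z}$-random path with probability at least $1-\varepsilon$.}
\smallskip

The case $r=0$ is the \emph{weak Ancona property} $\WA_\varepsilon$. We write $\WA$ if it holds for some $\varepsilon<1$.

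Ancona's theorem (\cite{Anc88}, see also \cite[\S27]{Wo00}) has two conclusions for a hyperbolic group: $\WA$ holds, and the Martin boundary is the Gromov boundary, all of its points being minimal harmonic functions. Versions of $\WA$ along special geodesics of other groups are proved in \cite{GGPY21,LY25}. The opposite direction was opened by Gerasimov and Potyagailo \cite{GP25}.

\smallskip
\textbf{Conjecture} \cite{GP25}. \textsl{Property $\WA$ implies that $G$ is hyperbolic.}
\smallskip

Their main result \cite[Theorem 3]{GP25} gives hyperbolicity when $G$ is non-amenable and $\TA_{\varepsilon,r}$ holds with $\varepsilon$ below a threshold $\varepsilon_0(G,\mu)<1/6$. We know of no later progress on the conjecture.

Our first theorem needs some notation. Let $F(x,y)$ be the probability that the walk started at $x$ ever visits $y$, let $d$ be the word distance, and put
$$\lambda=\min_{\mathcal S}\mu,\qquad \kappa=\min_{d(x,y)=1}F(x,y)\ge\lambda,\qquad \phi(R)=\sup_{d(x,y)\ge R}F(x,y).$$
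Let $\TA^*_{\varepsilon,r}$ be $\TA_{\varepsilon,r}$ with one more kind of endpoint allowed: $z$ may be the midpoint of an edge whose ends are equidistant from $x$. Then $\PP_{x,z}$ is the normalized weight on the paths from $x$ to either end of the edge. In a bipartite Cayley graph there are no such edges, so $\TA^*$ and $\TA$ coincide.

\begin{thm}\label{A}
The group $G$ is hyperbolic if, for some $r\ge0$, either
\begin{enumerate}
\item[(a)] $\TA^*_{\varepsilon,r}$ holds with $\varepsilon<\varepsilon_*=1/2$, or
\item[(b)] $\TA_{\varepsilon,r}$ holds with $\varepsilon<\varepsilon_*=\kappa/(1+\kappa)$.
\end{enumerate}
The hyperbolicity constant is bounded in terms of $r$, $\lambda$, $\phi$ and $\varepsilon_*-\varepsilon$.
\end{thm}

Non-amenability is not assumed. The proof in \cite{GP25} applies the hypothesis to bigons that may end inside an edge (see Subsection 2.4 there), so it is the constant $1/2$ of (a) that replaces $\varepsilon_0$. The constant of (b), for vertex endpoints only, may be smaller than $\varepsilon_0$. Both constants are optimal for the uniform conclusion: Proposition \ref{sharp} gives groups with $\varepsilon=\varepsilon_*$, with $r$, $\lambda$ and a bound for $\phi$ fixed, and with unbounded hyperbolicity constants.

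The main result has no restriction on $\varepsilon$. It is the converse of Ancona's theorem with both of its conclusions.

\begin{thm}\label{B}
The group $G$ is hyperbolic if and only if $\WA$ holds and every point of the Martin boundary is minimal.
\end{thm}

Thus the conjecture is equivalent to the statement that $\WA$ implies minimality. In particular it holds for groups hyperbolic relative to virtually abelian subgroups, whose Martin boundaries are minimal by \cite{DGGP}.

To obtain further cases we use a weak fellow traveller condition on the Cayley graph.

\smallskip
$\FT$: \textsl{for each $D$ there is $k$ such that, for all $x,x',z$ with $d(x,x')\le D$, some geodesic from $x$ to $z$ lies in the $k$-neighbourhood of some geodesic from $x'$ to $z$.}
\smallskip

It holds if the graph has a bounded combing by geodesics, for instance a geodesic automatic structure. It also follows from the falsification by fellow traveller property of \cite{NS95}, by shortening the path from $x'$ through $x$ to $z$ at most $2D$ times.

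\begin{thm}\label{C}
Suppose that $\WA$ holds.
\begin{enumerate}
\item[(a)] The group $G$ is non-amenable.
\item[(b)] If the Cayley graph satisfies $\FT$, then $G$ is hyperbolic.
\item[(c)] If $G=\langle X\mid\mathcal R\rangle$ is a $C'(1/8)$ presentation with $X$ finite and $\mathcal S=X\cup X^{-1}$, then $\mathcal R$ is finite, and hence $G$ is hyperbolic.
\end{enumerate}
\end{thm}

We neither prove nor disprove the conjecture in full. Proposition \ref{sharp} rules out a uniform version of it. It also suggests looking for a counterexample among infinitely presented small cancellation groups, and part (c) shows that this fails for the standard generators.

\subsection{The structure of the article}
Section 2 fixes the notation. In Section 3 we express the Ancona properties through the Green metric and prove two estimates for random paths. Section 4 contains the proof of Theorem \ref{A} and the examples. Theorems \ref{B} and \ref{C} are proved in Sections 5 and 6.

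\section{Conventions and notation}
\subsection{Geodesic bigons}
The neutral element of $G$ is $o$. The set of vertices lying on geodesics from $x$ to $z$ is $[x,z]$, and $|B_r|$ is the number of vertices in a closed ball of radius $r$. As in \cite{GP25}, hyperbolicity will come from the following result.

\smallskip
\textbf{Theorem P} (Papasoglu \cite{Pap95}). \textsl{If each side of every geodesic bigon in a metric graph lies in the $C$-neighbourhood of the other side, then the graph is $\delta$-hyperbolic, where $\delta$ depends only on $C$.}
\smallskip

The endpoints of these bigons need not be vertices, so we use the following form.

\begin{lem}\label{pap}
Suppose that any two geodesics of equal length, going from one vertex to equal or adjacent vertices, lie in the $C$-neighbourhoods of each other. Then the graph is $\delta(C)$-hyperbolic.
\end{lem}
\begin{proof}
If the lengths differ, the shorter geodesic extends by one edge to a geodesic with the same ends as the longer one. So the hypothesis holds for unequal lengths with $C+1$. Geodesics from $x_0$ to $z_0$ and from $x_1$ to $z_1$, where $d(x_0,x_1)\le1$ and $d(z_0,z_1)\le1$, are then at Hausdorff distance at most $2C+2$: compare both with a geodesic from $x_0$ to $z_1$. Deleting incomplete edges from the sides of a bigon leaves such a pair.
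\end{proof}

\subsection{The Green metric}
Let $\Gr(x,y)$ be the total weight of the paths from $x$ to $y$, so that $F(x,y)=\Gr(x,y)/\Gr(o,o)$. Every superharmonic function $u\ge0$ satisfies
\begin{equation}\label{super}
u(x)\ge F(x,y)\,u(y).
\end{equation}
Taking $u=F(\cdot,z)$ shows that $\rho=-\ln F$ obeys the triangle inequality. This is the \emph{Green metric} of \cite{BB07}. It is symmetric and left invariant, and $\rho\le Ld$ with $L=-\ln\kappa$.

By symmetry and the Cauchy--Schwarz inequality, the convolution powers satisfy $\mu^{(n)}(g)\le\mu^{(2\lfloor n/2\rfloor)}(o)$. Hence $\Gr(o,g)\le\sum_{n\ge d(o,g)}\mu^{(2\lfloor n/2\rfloor)}(o)$, and transience gives $\phi(R)\to0$ as $R\to\infty$. In particular $\rho$-balls are finite.

\subsection{The Martin boundary}
Put $M_z=F(\cdot,z)/F(o,z)$. The \emph{Martin boundary} is the compact set of pointwise limits of $M_z$ as $z\to\infty$. Its points are positive harmonic functions $h$ with $h(o)=1$. Such an $h$ is \emph{minimal} if every harmonic $u$ with $0\le u\le h$ is a multiple of $h$.

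\section{Ancona properties}
\subsection{The defect}
Define
$$\Delta(x,y,z)=\rho(x,y)+\rho(y,z)-\rho(x,z)\ge0.$$
Splitting a path at its first visit to $y$ gives $\PP_{x,z}\{\text{the path visits }y\}=e^{-\Delta(x,y,z)}$. So $\WA$ means that, for some constant $K$,
\begin{equation}\label{anc}
\Delta(x,y,z)\le K\qquad\text{whenever }y\in[x,z].
\end{equation}
Moving $y$ by at most $r$ changes $\Delta$ by at most $2rL$. A union bound therefore shows that $\TA_{\varepsilon,r}$ implies \eqref{anc} with $K=2rL+\ln\bigl(|B_r|/(1-\varepsilon)\bigr)$, as observed in \cite{GP25}. We always enlarge $K$ so that $K\ge\max\{1,L\}$.

\subsection{Points at the same level}
A random path rarely visits two distant points that have nearly the same Green distance from its origin.

\begin{lem}\label{two}
For all $x,z,u,w\in G$,
$$\PP_{x,z}\{\text{the path visits both }u\text{ and }w\}\le2e^{|\rho(x,u)-\rho(x,w)|}F(u,w).$$
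\end{lem}
\begin{proof}
The paths that visit $u$ and later $w$ have total weight at most $F(x,u)F(u,w)\Gr(w,z)$. Divide by $\Gr(x,z)\ge F(x,w)\Gr(w,z)$, and add the same bound for the other order.
\end{proof}

\begin{lem}\label{width}
For each $A>0$ there is $N(A)$ such that, for all $x,z\in G$ and $t\in\mathbb R$, the set
$$Y=\{y:\Delta(x,y,z)\le A,\ |\rho(x,y)-t|\le A\}$$
has at most $N(A)$ elements.
\end{lem}
\begin{proof}
Let $n=\lceil2e^A\rceil$ and choose $R$ with $n^2e^{2A}\phi(R)<1$. Suppose that $Y$ contains $n$ points at mutual word distances at least $R$. By Lemma \ref{two} and the Bonferroni inequality, at least one of them is visited with probability at least $ne^{-A}-n^2e^{2A}\phi(R)>1$. This is absurd, so $Y$ is covered by fewer than $n$ balls of radius $R$.
\end{proof}

\section{Proof of Theorem \ref{A}}
\subsection{Bounding the width of bigons}
Let $\gamma_0,\gamma_1$ be geodesics of equal length from $x$ to $z_0,z_1$, where $d(z_0,z_1)\le1$. Let $y_0$ be a vertex of $\gamma_0$ at distance $R>2r$ from $\gamma_1$. By Lemma \ref{pap} it suffices to bound $R$.

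Along $\gamma_1$ the function $\rho(x,\cdot)$ starts at $0$ and changes by at most $L$ at each step. By \eqref{anc} its last value is at least $\rho(x,y_0)-K-L$. So some vertex $y_1$ of $\gamma_1$ has $|\rho(x,y_1)-\rho(x,y_0)|\le K+L$. Put $U_i=B(y_i,r)$. By Lemma \ref{two}, for each $i\in\{0,1\}$,
\begin{equation}\label{eta}
\PP_{x,z_i}\{\text{the path meets both }U_0\text{ and }U_1\}\le\eta:=2|B_r|^2e^{K+L+2rL}\phi(R-2r).
\end{equation}

In case (a), let $z$ be $z_0$ if $z_0=z_1$, and the midpoint of the edge $z_0z_1$ otherwise. Then $\PP_{x,z}$ is a convex combination of $\PP_{x,z_0}$ and $\PP_{x,z_1}$. Under it each $U_i$ is met with probability at least $1-\varepsilon$. Hence $\eta\ge1-2\varepsilon$.

In case (b), let $W_i(z)$ be the total weight of the paths from $x$ to $z$ that meet $U_i$. Splitting at the first visit to $U_i$ expresses $W_i$ as a nonnegative combination of the functions $\Gr(u,\cdot)$, so $W_i$ is superharmonic. By \eqref{super},
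$$W_i(z_{1-i})\ge\kappa W_i(z_i)\ge\kappa(1-\varepsilon)\Gr(x,z_i).$$
A path to $z_{1-i}$ that meets $U_i$ either misses $U_{1-i}$ or meets both balls. So $W_i(z_{1-i})\le(\varepsilon+\eta)\Gr(x,z_{1-i})$. Choosing $i$ with $\Gr(x,z_i)\ge\Gr(x,z_{1-i})$, we get $\eta\ge\kappa-(1+\kappa)\varepsilon$.

In both cases $\eta\ge\varepsilon_*-\varepsilon$. The numbers $K$, $L$ and $|B_r|$ are bounded in terms of $r$ and $\lambda$, and $\phi$ tends to $0$. Thus \eqref{eta} bounds $R$ as required.\hfill$\square$

\subsection{Sharpness of the thresholds}
\begin{prop}\label{sharp}
Let $G$ be the free product of $k\ge2$ cyclic groups of order $m\ge3$, and let $\mu$ be uniform on the standard generators and their inverses. Then $\phi(R)\le(4/5)^R$ and $\kappa\le1/(2k-2)$. Property $\WA_\varepsilon$ holds with $\varepsilon=1/2$ if $m$ is even, and with $\varepsilon=\kappa/(1+\kappa)$ if $m$ is odd.
\end{prop}

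The Cayley graph contains an isometric cycle of length $m$, and it is bipartite for even $m$. Fixing $k$ and letting $m\to\infty$ shows that the uniform conclusion of Theorem \ref{A} fails at $\varepsilon=\varepsilon_*$, in both cases.

\begin{proof}
By symmetry $F=\kappa$ on every edge, and $\kappa<1$ by transience. Let $a$ be a standard generator and $f(j)=F(a^j,o)$. Every vertex is a cut vertex, so
$$2kf(j)=f(j-1)+f(j+1)+2(k-1)\kappa f(j)\qquad(0<j<m),$$
and $f(0)=f(m)=1$. Therefore
$$f(j)=\frac{q^j+q^{m-j}}{1+q^m},\qquad\text{where }0<q<1,\quad q+q^{-1}=2k-2(k-1)\kappa.$$
In particular $f(2)\le f(1)=\kappa$. The equation at $j=1$ now gives $(2(k-1)\kappa-1)(\kappa-1)\ge0$. Thus $\kappa\le1/(2k-2)$, whence $q+q^{-1}\ge3$ and $q<2/5$.

For $0\le j\le m/2$ we have $q^j\le f(j)\le q^j(1+q^{m-2j})$. Since $F$ is multiplicative across cut vertices, $\phi(R)\le(2q)^R$. For the same reason it suffices to check $\WA_\varepsilon$ when $x,y,z$ lie on one cycle. For $0\le i\le j\le m/2$,
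$$\frac{f(i)f(j-i)}{f(j)}\ge\frac1{1+q^{m-2j}}.$$
The right side is always at least $1/2$. For odd $m$ it is at least $1/(1+q)\ge1/(1+\kappa)$.
\end{proof}

\section{Proof of Theorem \ref{B}}
A transient hyperbolic group is non-elementary, so the necessity is Ancona's theorem. Assume now \eqref{anc} and the minimality of all points of the Martin boundary.

The plan is as follows. From a point of small defect far from a geodesic we produce another one, much closer to the geodesic but still far from it. Minimality keeps the defect from growing when this step is repeated. We thereby obtain arbitrarily many disjoint paths of small defect crossing one level, against Lemma \ref{width}.

\subsection{A consequence of minimality}
The next lemma is akin to the strong bolicity of the Green metric of a hyperbolic group \cite{HM14}.

\begin{lem}\label{smooth}
For all $A,D>0$ there is $T(A,D)>0$ with the following property. If $\Delta(x,y,z)\le A$, $\rho(x,y)\ge T(A,D)$ and $\rho(x,w)\le D$, then
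$$\Delta(w,y,z)\le\Delta(x,y,z)+1\qquad\text{and}\qquad\Delta(x,w,z)\le\Delta(x,w,y)+1.$$
\end{lem}
\begin{proof}
We may take $x=o$. Then
$$\Delta(w,y,z)-\Delta(o,y,z)=\ln\frac{M_z(w)}{M_y(w)}=\Delta(o,w,y)-\Delta(o,w,z).$$
Only finitely many $w$ are involved. If the lemma fails, there are a fixed $w$ and sequences $y_n\to\infty$ and $z_n$ with $\Delta(o,y_n,z_n)\le A$ and $|\ln(M_{z_n}(w)/M_{y_n}(w))|>1$. Since $\rho(o,z_n)\ge\rho(o,y_n)-A$, also $z_n\to\infty$. Pass to a subsequence with $M_{y_n}\to h$ and $M_{z_n}\to h'$.

We have $F(\cdot,z_n)\ge F(\cdot,y_n)F(y_n,z_n)$ and $F(o,z_n)\le e^AF(o,y_n)F(y_n,z_n)$. Hence $h'\ge e^{-A}h$. Minimality of $h'$ gives $h=h'$, which is false at $w$.
\end{proof}

\subsection{Good pairs}
Fix a geodesic $\gamma$ from $x$ to $z$. Define the \emph{level} $\ell(u)=\rho(x,u)$ and the \emph{height} $H(u)=\min_{w\in\gamma}\rho(u,w)$ of a vertex $u$. Both change by at most $K$ along an edge. Call a pair of vertices $(w,y)$ \emph{good} if $w\in\gamma$ and $\Delta(w,y,z)\le3K$.

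Let $(w,y)$ be good and $u\in[w,y]$. The $\rho$-length of the chain $x,w,u,y,z$ exceeds $\rho(x,z)$ by $\Delta(x,w,z)+\Delta(w,y,z)+\Delta(w,u,y)\le5K$. By the triangle inequality, any three points of the chain, taken in order, have defect at most $5K$. In particular
\begin{gather}
\Delta(x,u,z)\le5K,\qquad\Delta(u,y,z)\le5K,\label{heavy}\\
\ell(b)\ge\ell(a)+\rho(a,b)-5K\quad\text{if $a$ precedes $b$ in the chain.}\label{level}
\end{gather}

\begin{prop}\label{descent}
For each $D\ge10K$ there is $D^+>D$, independent of $\gamma$, with the following property. If $(w,y)$ is good and $H(y)\ge D^+$, then there are a good pair $(w',y')$ and a path $\sigma$ from a vertex $v$ to $y'$ such that
\begin{enumerate}
\item[(i)] $D\le H(u)<D^+$ and $\Delta(x,u,z)\le5K$ for all vertices $u$ of $\sigma$;
\item[(ii)] $\ell(w)\le\ell(v)\le\ell(w')\le\ell(y')\le\ell(y)$.
\end{enumerate}
\end{prop}
\begin{proof}
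Put
$$T_1=T(2K,2D+4K),\qquad T_2=T(5K,T_1+K),\qquad D^+=D+T_1+T_2+7K.$$
Let $\tau$ be a geodesic from $w$ to $y$. Let $v$ be the vertex of $\tau$ that follows the last vertex of height less than $D$. Then $D\le H(v)<D+K$, and so
\begin{equation}\label{far}
\rho(v,y)\ge H(y)-H(v)\ge T_1+T_2+6K.
\end{equation}
Let $y'$ be the first vertex of $\tau$ after $v$ with $\rho(v,y')\ge T_1$, and let $\sigma$ be the part of $\tau$ from $v$ to $y'$. Every vertex $u$ of $\sigma$ has $\rho(v,u)<T_1+K$. Together with \eqref{heavy} this gives (i).

Since $\rho(w,v)$ and $\rho(v,z)$ are at least $H(v)\ge10K$, inequality \eqref{level} gives $\ell(w)\le\ell(v)\le\ell(z)$. So there is a vertex $w'\in\gamma$ with $\ell(v)\le\ell(w')\le\ell(v)+K$.

We claim that $w'$ is close to $v$. Choose $w''\in\gamma$ with $\rho(v,w'')<D+K$. One of $w',w''$ lies on a geodesic from $x$ to the other, so \eqref{anc} yields $\rho(w',w'')\le|\ell(w')-\ell(w'')|+K\le D+3K$. Thus $\rho(v,w')\le2D+4K$.

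Now we use Lemma \ref{smooth} twice. By \eqref{heavy} and \eqref{far} it applies to the triple $(v,y,z)$ and the point $y'$. As $y'\in[v,y]$, its second inequality gives
$$\Delta(v,y',z)\le\Delta(v,y',y)+1\le K+1\le2K.$$
Hence the lemma applies to the triple $(v,y',z)$ and the point $w'$. Its first inequality gives $\Delta(w',y',z)\le K+2\le3K$. So $(w',y')$ is good.

It remains to finish (ii). Inequality \eqref{level} for the pair $(w',y')$ gives $\ell(w')\le\ell(y')$, because $\rho(w',y')\ge H(y')\ge10K$. For the pair $(w,y)$ it gives $\ell(y')\le\ell(y)$, because $\rho(y',y)\ge5K$ by \eqref{far}.
\end{proof}

\subsection{End of the proof}
Let $n=N(5K)+1$, with $N$ from Lemma \ref{width}. Put $D_n=10K$ and $D_{j-1}=D_j^+$ for $j=n,\dots,1$. These numbers do not depend on $\gamma$. We claim that
\begin{equation}\label{goal}
\Delta(x,y,z)\le3K\quad\Longrightarrow\quad H(y)<D_0.
\end{equation}
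Otherwise apply Proposition \ref{descent} $n$ times, starting from the good pair $(x,y)$ and using $D=D_j$ at step $j$. We obtain good pairs $(w_j,y_j)$ and paths $\sigma_j$ from $v_j$ to $y_j$. By (ii),
$$\ell(v_j)\le\ell(w_j)\le\ell(w_n)\le\ell(y_n)\le\ell(y_j).$$
So each $\sigma_j$ has a vertex $u_j$ with $|\ell(u_j)-\ell(y_n)|\le K$. By (i), $\Delta(x,u_j,z)\le5K$ and $D_j\le H(u_j)<D_{j-1}$. The $n$ points $u_j$ are therefore distinct, which contradicts Lemma \ref{width}. This proves \eqref{goal}.

If $d(z,z')\le1$ and $y\in[x,z']$, then $\Delta(x,y,z)\le K+2L\le3K$. By \eqref{goal} and the finiteness of $\rho$-balls, $y$ is at uniformly bounded word distance from $\gamma$. Lemma \ref{pap} shows that $G$ is hyperbolic.\hfill$\square$

\section{Proof of Theorem \ref{C}}
In this section we assume only \eqref{anc}.

\subsection{Rays and harmonic functions}
Let $h>0$ be harmonic. Call a geodesic ray $\alpha=(\alpha_0,\alpha_1,\dots)$ an \emph{$h$-ray} if
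\begin{equation}\label{ray}
h(\alpha_i)\le e^KF(\alpha_i,\alpha_j)\,h(\alpha_j)\qquad\text{for all }i\le j.
\end{equation}
If $M_{z_n}\to h$, then by \eqref{anc} every limit of geodesics from a fixed vertex to $z_n$ is an $h$-ray.

\begin{lem}\label{energy}
Let $\alpha$ be an $h$-ray, let $u\ge0$ be harmonic, and suppose that $v=u/h$ is bounded. Then
\begin{enumerate}
\item[(i)] $v(\alpha_j)\le e^Kv(\alpha_i)$ for $i\le j$;
\item[(ii)] $v(y_j)-v(\alpha_j)\to0$ whenever $d(y_j,\alpha_j)$ is bounded.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{super} and \eqref{ray}. For (ii), consider the Markov kernel $Q(y,ys)=\mu(s)h(ys)/h(y)$, which is at least $\lambda\kappa$ for $s\in\mathcal S$. We have $Qv=v$, so
$$E(y):=\sum_{y'}Q(y,y')\bigl(v(y')-v(y)\bigr)^2=Q(v^2)(y)-v(y)^2.$$
Summing the telescoping series $\sum_nQ^nE$ at $\alpha_0$ gives
$$\sum_y\Gr(\alpha_0,y)\frac{h(y)}{h(\alpha_0)}E(y)\le\sup v^2.$$
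On the $k$-neighbourhood of $\alpha$ the coefficient of $E(y)$ is at least $\kappa^{2k}e^{-K}$, by \eqref{super} and \eqref{ray}. So $E$ tends to $0$ at infinity in this neighbourhood, and so do the increments of $v$ along edges. This holds for every $k$, which proves (ii).
\end{proof}

\subsection{Amenable groups}
By \eqref{ray}, every point of the Martin boundary is unbounded along some ray. On the other hand, it follows from Northshield's theorem \cite{No93} that the Martin boundary of an amenable group contains the constant function. This proves (a).

For completeness we verify the second fact. The group acts on its Martin boundary by $(gh)(x)=h(g^{-1}x)/h(g^{-1})$. If $\nu$ is an invariant probability measure, then $g\mapsto\int\ln h(g)\,d\nu(h)$ is a homomorphism. Since $\mu$ is symmetric, $\int\sum_s\mu(s)\ln h(s)\,d\nu(h)=0$. But $\sum_s\mu(s)h(s)=1$, so strict concavity of the logarithm forces $h|_{\mathcal S}=1$ for almost every $h$. By invariance, almost every $h$ is constant.

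\subsection{Fellow travelling}
Assume $\FT$. By Theorem \ref{B} it suffices to show that every point $h=\lim M_{z_n}$ of the Martin boundary is minimal. If $h$ is not, there is a harmonic $u$ such that $v=u/h$ has infimum $0$ and supremum $1$. Choose $x,x'$ with $v(x)<e^{-K}/3$ and $1-v(x')<e^{-K}/3$.

Apply $\FT$ to $x,x',z_n$ and pass to a limit. We get $h$-rays $\alpha$ from $x$ and $\alpha'$ from $x'$, with $\alpha$ in a bounded neighbourhood of $\alpha'$. Lemma \ref{energy}(i), applied to $u$ and to $h-u$, gives $v<1/3$ on $\alpha$ and $v>2/3$ on $\alpha'$. This contradicts Lemma \ref{energy}(ii) and proves (b).

\subsection{Ladders}
The obstruction used for (c) is valid in any group with $\WA$.

\begin{prop}\label{ladder}
Let $\alpha,\beta$ be geodesic rays at finite Hausdorff distance. Suppose that $\alpha$ starts at $x$ and passes through $x'$, while $\beta$ starts at $x'$ and passes through $x$. Then $\rho(x,x')\le2K$.
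\end{prop}
\begin{proof}
The distances $d(\alpha_j,\beta_j)$ are bounded. Take a subsequence along which $M_{\alpha_j}\to h$ and $M_{\beta_j}\to h'$. Then $\alpha$ is an $h$-ray, $\beta$ is an $h'$-ray, and $v=h'/h$ is bounded away from $0$ and $\infty$.

For large $j$, Lemma \ref{energy}(i) gives $v(\alpha_j)\le e^Kv(x')$ and $1/v(\beta_j)\le e^K/v(x)$. By Lemma \ref{energy}(ii), $v(\alpha_j)/v(\beta_j)\to1$. Hence $v(x)/v(x')\le e^{2K}$. On the other hand, \eqref{ray} gives
$$\frac{v(x)}{v(x')}=\frac{h'(x)}{h'(x')}\cdot\frac{h(x')}{h(x)}\ge e^{2\rho(x,x')-2K}.\qedhere$$
\end{proof}

\subsection{Small cancellation groups}
Here a \emph{relator} is any cyclic permutation of a word of $\mathcal R^{\pm1}$. A \emph{piece} is a common initial segment of two distinct relators. Condition $C'(1/8)$ says that relators are cyclically reduced and that a piece is shorter than $1/8$ of either relator. We use two classical facts.

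Greendlinger's lemma \cite[Chapter V]{LS77} says that a nonempty reduced word which is trivial in $G$ contains more than half of a relator.

Strebel's classification of bigons (\cite{St90}; see \cite{ACGH19} for its combinatorial form) concerns a reduced diagram whose boundary is a simple cycle made of two paths, neither containing more than half of a relator. Such a diagram is a row of one or more faces. Its only interior arcs are those shared by consecutive faces, and each of them joins the two paths.

Suppose that $\mathcal R$ is infinite, and fix $n\ge1$. We construct rays as in Proposition \ref{ladder} with $d(x,x')=n$. For large $n$ this is a contradiction, which proves (c).

\smallskip
\emph{Step 1: a ladder.} There are finitely many words of length $2n+1$. So there is $n_0>100n$ such that any of them that occurs in a relator of length at least $n_0$ occurs in relators of infinitely many lengths. For each such word select two relators containing it, of different lengths at least $n_0$. Let $\mathcal F$ be the finite set of selected relators.

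We build labelled cycles $R_1,R_2,\dots$, each reading a word of $\mathcal F$, with points $p_i\in R_i$ that are vertices or midpoints of edges. Start with any $R_1$ and a vertex $p_1=x$. Given $R_i$ and $p_i$, let $q_i$ be the point of $R_i$ opposite to $p_i$. The $n$-neighbourhood of $q_i$ in $R_i$ lies in an edge path of length $2n+1$. Choose $R_{i+1}$ with $|R_{i+1}|\ne|R_i|$ in which the label of this path occurs. Glue the two cycles along the path, extended in both directions for as long as the labels agree.

The common arc $P_i$ is a piece. Denote its ends by $u_i,v_i$, and let $p_{i+1}$ be the image of $q_i$ under the reflection of $P_i$ that exchanges them. Both $q_i$ and $p_{i+1}$ are at distance at least $n$ from the ends.

For $i\ge2$ the arcs $P_{i-1}$ and $P_i$ contain opposite points of $R_i$. They are therefore disjoint, and the two remaining arcs of $R_i$, its \emph{sides}, have lengths between $|R_i|/4$ and $|R_i|/2$. Name the ends so that the sides join $u_{i-1}$ to $u_i$ and $v_{i-1}$ to $v_i$. The resulting graph $\Lambda$ is \emph{folded}: no two edges leaving a vertex have the same label. It has a label preserving map to the Cayley graph.

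Let $x'\in R_1$ be at distance $n$ from $x$ towards $u_1$. Let $\alpha$ run from $x$ through $x',u_1,u_2,\dots$, and let $\beta$ run from $x'$ through $x,v_1,v_2,\dots$, both along the sides. We count their initial arcs in $R_1$ as sides too; these have lengths in $(|R_1|/4,|R_1|/2]$. Since $\mathcal F$ is finite, $\alpha$ and $\beta$ are at finite Hausdorff distance.

\smallskip
\emph{Step 2: the rays are geodesic in $\Lambda$.} Let $a_i$ be the length of $\alpha$ from $x$ to $u_i$, and $b_i$ the length of $\beta$ from $x$ to $v_i$. Write $|pq|$ for distances along the arcs $P_i$. We have $a_1=|R_1|/2-|q_1u_1|$ and
$$a_{i+1}-a_i=|R_{i+1}|/2-|p_{i+1}u_i|-|q_{i+1}u_{i+1}|,$$
and likewise for $b_i$ and $v_i$. By induction,
$$a_i-b_i=|q_iv_i|-|q_iu_i|=|p_{i+1}u_i|-|p_{i+1}v_i|.$$
Hence $|a_i-b_i|\le|P_i|-2n$. Measured from $x'$, the two lengths are $a_i-n$ and $b_i+n$, which differ by at most $|P_i|$. So, from $x$ and from $x'$, crossing an arc $P_i$ never gives a shortcut. Thus $\alpha$ and $\beta$ are geodesic in $\Lambda$.

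\smallskip
\emph{Step 3: the rays are geodesic in the Cayley graph.} We treat $\alpha$; the argument for $\beta$ is the same. We first show:

\smallskip
$(*)$ \textsl{If a subpath $\theta$ of $\alpha$ reads an initial segment of a relator $w$ and $|\theta|\ge|w|/4$, then $\theta$ lies in a side of some $R_i$, and $w$ is read around $R_i$ starting along $\theta$.}
\smallskip

Indeed, $\theta$ either contains a whole side or lies in two consecutive sides. So it shares with a side of some $R_i$ an arc of length at least $|R_i|/8$ or at least $|w|/8$. This arc is too long for a piece, so $w$ and $R_i$ agree as labelled cycles aligned along it. Since $\Lambda$ is folded, $\theta$ lies in $R_i$, and hence in that side. This proves $(*)$.

By $(*)$, the reduced path $\alpha$ does not contain more than half of any relator. By Greendlinger's lemma its image has no self-intersections. Suppose that the image is not geodesic. Take a shortest non-geodesic subpath $\theta$ and a geodesic $\sigma$ with the same ends. By the minimality of $\theta$ they meet only at their ends, so they bound a row of faces as in Strebel's classification.

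A face of perimeter $l$ has at most two interior arcs, each shorter than $l/8$, and an arc of length at most $l/2$ on $\sigma$. Its arc on $\theta$ is therefore longer than $l/4$. By $(*)$, its boundary lifts to a cycle of $\Lambda$, compatibly with $\theta$. The lifts of consecutive faces agree on their common arc, since that arc starts on $\theta$ and $\Lambda$ is folded. So $\sigma$ lifts to a path in $\Lambda$ that joins the ends of $\theta$ and is shorter than $\theta$. This contradicts Step 2, and Theorem \ref{C} is proved.\hfill$\square$

\end{document}
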